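\documentclass[12pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}{Definition}
\newtheorem{problem}{Problem}
\newcommand{\rpot}{r_{\mathrm{pot}}}

\title{Threshold envelopes and the potential function of large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The potential function $\sigma(H,n)$ is the least even degree sum guaranteeing that an $n$-term graphic sequence has a realization containing $H$. The general theory of this function, and of its stability, concerns a fixed graph $H$ and much longer sequences. Here we allow $H$ to have as many vertices as the sequence has terms.

To every graphic sequence and every $\Delta$ we attach a threshold graph with two properties: each of its subgraphs of maximum degree at most $\Delta$ extends to a realization, and some realization has fewer than $11\Delta n$ edges outside it. It follows that, for every $H$ and every $n\ge|V(H)|$, the value $\sigma(H,n)$ is within $22\Delta(H)n$ of the largest degree sum of an $H$-free threshold graph, and that this estimate is stable. This solves the Erd\H{o}s-Jacobson-Lehel problem asymptotically, for all $n$ at once, whenever $\Delta(H)$ is small compared with the vertex cover number $\tau(H)$. We also show that minimum term $\tau(H)+80\Delta(H)^3$ forces a realization containing $H$, even when $H$ is spanning, while minimum term $\tau(H)-1$ does not. Finally, we determine exactly the potential-Ramsey number of every pair of large bounded-degree graphs without isolated vertices.
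\end{abstract}

\maketitle

\section{Introduction}

Let $\pi=(d_1,\ldots,d_n)$ be a nonincreasing sequence of integers. A \textit{realization} of $\pi$ is a graph on $[n]=\{1,\ldots,n\}$ in which vertex $i$ has degree $d_i$, and $\pi$ is \textit{graphic} if it has one. If some realization contains a copy of a graph $H$, then $\pi$ is \textit{potentially $H$-graphic}. We write $\sigma(\pi)=d_1+\cdots+d_n$. The central extremal question about these sequences was raised in \cite{EJL}.

\begin{problem}[Erd\H{o}s, Jacobson and Lehel]
Given $H$ and $n\ge |V(H)|$, find the least even integer $\sigma(H,n)$ for which all $n$-term graphic sequences with sum at least $\sigma(H,n)$ are potentially $H$-graphic.
\end{problem}

For fixed $H$ and $n\to\infty$, the asymptotic answer was found by Ferrara, LeSaulnier, Moffatt and Wenger \cite{FLMW}, and its stability was studied by Erbes, Ferrara, Martin and Wenger \cite{EFMW}. These results parallel the theorems of Erd\H{o}s, Stone and Simonovits. Much of extremal graph theory, however, concerns graphs that fill a positive proportion of their host, or all of it. In that range, potentially $H$-graphic sequences have been understood only for special graphs, or in the worst case over all $H$ of given maximum degree.

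We develop a theory that treats each sparse graph $H$ individually and assumes nothing about $n$ beyond $n\ge|V(H)|$. It rests on one structure theorem: as far as sparse subgraphs are concerned, the set of all realizations of a sequence can be replaced by a single threshold graph. We apply it to degree sums, to minimum terms, and to Ramsey numbers.

Section~\ref{sec:background} reviews earlier work, and Section~\ref{sec:main} states our results. Section~\ref{sec:tech} collects the lemmas used in the proofs, which appear in Section~\ref{sec:proofs}. Section~\ref{sec:limits} describes the limits of the results.

Every target graph $H$ is assumed to have an edge. We write $\Delta(H)$ for its maximum degree, $\alpha(H)$ for its independence number, and $\tau(H)=|V(H)|-\alpha(H)$ for its vertex cover number. If $H$ has order $k$ and maximum degree at most $\Delta$, then $\alpha(H)\ge k/(\Delta+1)$. If it also has no isolated vertices, then $\alpha(H)\le\Delta\tau(H)$, and so $\tau(H)\ge k/(\Delta+1)$. Open and closed neighborhoods are denoted by $N(v)$ and $N[v]$, the join by $\vee$, and the $\ell^1$ norm by $\|\cdot\|$.

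\section{Background}\label{sec:background}

For a graph $H$ of order $k$, let $\nabla_i(H)$ be the least maximum degree of an $i$-vertex induced subgraph.

\begin{thm}[Ferrara, LeSaulnier, Moffatt and Wenger \cite{FLMW}]\label{thm:FLMW}
For fixed $H$ and $n\to\infty$,
\[
\sigma(H,n)=n\max_{\alpha(H)<i\le k}\{2(k-i)+\nabla_i(H)-1\}+o(n).
\]
\end{thm}

It was shown in \cite{EFMW} that, for many graphs $H$, nearly extremal sequences lie within distance $o(n)$ of the sequences that give the lower bound in Theorem~\ref{thm:FLMW}, and that this fails for others, including complete graphs. The same authors described the approximate shape of all sequences that are not potentially $H$-graphic \cite{EFMW2}. When $H$ has bounded degree, the error in their description has order $k^4$, which exceeds $\sigma(H,n)$ unless $n$ is at least of order $k^3$. Results for particular graphs are surveyed in \cite{LH}.

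For spanning subgraphs, the classical result is Kundu's theorem on regular factors \cite{Kundu}; see \cite{LZ} for recent work on labeled clique factors. Diemunsch, Ferrara, Jahanbekam and Shook \cite{DFJS}, and then Shook \cite{Shook}, proved degree sequence versions of the Bollob\'as-Eldridge-Catlin packing conjecture. Lin and Yang \cite{LY} recently proved the conjecture itself for large graphs when one maximum degree is fixed. To embed a spanning graph of maximum degree $\Delta$, these theorems ask for minimum degree about $\Delta n/(\Delta+1)$, whatever the graph may be.

Busch, Ferrara, Hartke and Jacobson \cite{BFHJ} introduced the \textit{potential-Ramsey number} $\rpot(H_1,H_2)$. It is the least $n$ such that, for every $n$-term graphic sequence $\pi$, either $\pi$ is potentially $H_1$-graphic or $\overline\pi=(n-1-d_n,\ldots,n-1-d_1)$ is potentially $H_2$-graphic. They determined it for cliques, paths and cycles against cliques. Cox, Ferrara, Martin and Reiniger \cite{CFMR} considered other graphs, including trees, against cliques.

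Finally, we recall threshold graphs. For pairs of distinct elements of $[n]$, write $uv\preceq wz$ if the ends can be named so that $u\le w$ and $v\le z$. This order is generated by replacing one end of a pair with a smaller vertex different from the other end. A graph on $[n]$ is \textit{shifted} if its edge set is closed downward under $\preceq$, and a \textit{threshold graph} is a graph isomorphic to a shifted one. A threshold graph is the only realization of its degree sequence, and its complement is also a threshold graph \cite{MP}. Barrus \cite{Barrus} proved that the pairs which are edges of at least one realization of $\pi$ form a threshold graph, the \textit{union envelope} of $\pi$.

\section{Main Results}\label{sec:main}

The union envelope tells us which edges can be realized one at a time, but not which can be realized together. For the degree sequence of a large balanced double star, it contains many triangles, while no realization contains one. We therefore keep only the pairs that have room to spare at both ends.

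\begin{defn}
Let $p_{uv}$ be the probability that $uv$ is an edge of a uniformly random realization of $\pi$. For distinct $u,v\in[n]$, let
\[
\rho(u,v)=\sum_{w>v,\ w\ne u}p_{uw}
\]
be the expected number of neighbors of $u$ that come after $v$. The pair $uv$ is {\bf $L$-deep} if $\rho(u,v)\ge L$ and $\rho(v,u)\ge L$. The {\bf $L$-envelope} $T_L(\pi)$ is the graph on $[n]$ formed by the $L$-deep pairs.
\end{defn}

Our main theorem holds for every graphic sequence.

\begin{thm}[The Envelope Theorem]\label{thm:env}
Let $\pi$ be an $n$-term graphic sequence, let $\Delta$ be a positive integer, and let $T=T_{10\Delta}(\pi)$. Then $T$ is shifted, and
\begin{enumerate}
\item[(i)] every subgraph of $T$ with maximum degree at most $\Delta$ is contained, with its labels, in a realization of $\pi$;
\item[(ii)] some realization of $\pi$ has fewer than $11\Delta n$ edges outside $T$.
\end{enumerate}
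\end{thm}

Let $\theta(H,n)$ be the maximum number of edges in an $n$-vertex threshold graph with no copy of $H$. The degree sequence of such a graph is not potentially $H$-graphic. The next theorem says that these are nearly the only obstructions.

\begin{thm}\label{thm:sum}
If $H$ has order $k$ and maximum degree $\Delta$, then for every $n\ge k$,
\[
2\theta(H,n)+2\le\sigma(H,n)\le2\theta(H,n)+22\Delta n.
\]
Moreover, let $\pi$ be an $n$-term graphic sequence that is not potentially $H$-graphic, with $\sigma(\pi)\ge\sigma(H,n)-s$. Then there is an $H$-free threshold graph on $n$ vertices whose degree sequence $\pi'$ satisfies $\|\pi-\pi'\|\le s+44\Delta n$.
\end{thm}

Write $\tau=\tau(H)$. The threshold graph $K_{\tau-1}\vee\overline K_{n-\tau+1}$ is $H$-free. If $H$ has no isolated vertices, then so is $K_{k-1}\cup\overline K_{n-k+1}$, and in that case
\begin{equation}\label{eq:lower}
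2\theta(H,n)\ge\max\{(k-1)(k-2),\ (\tau-1)(2n-\tau)\}.
\end{equation}
Thus Theorem~\ref{thm:sum} gives $\sigma(H,n)=(2+o(1))\theta(H,n)$, uniformly in $n\ge k$, whenever $\Delta=o(\tau)$. This covers all graphs without isolated vertices that have $\Delta=o(\sqrt k)$, and all regular graphs with $\Delta=o(k)$. All of these graphs are stable, in the sense that a sequence within a factor $1-o(1)$ of extremal is within distance $o(\sigma(H,n))$ of a nearly extremal threshold sequence.

The order of the error term cannot be reduced in general. Indeed, $\sigma(K_{1,\Delta},n)>(\Delta-1)n$, while $\theta(K_{1,\Delta},n)=\binom\Delta2$.

For many graphs the answer is fully explicit. Let $c(H)$ be the least $c$ such that deleting at most $c$ vertices from $H$ leaves a nonempty graph whose components have order at most $c$.

\begin{cor}\label{cor:explicit}
Let $H$ have order $k$, maximum degree $\Delta$ and vertex cover number $\tau$, and let $n\ge k$.
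\begin{enumerate}
\item[(i)] If $H$ has no isolated vertices, then
\[
\big|\sigma(H,n)-\max\{k^2,\ \tau(2n-\tau)\}\big|\le(22\Delta+6c(H))n.
\]
\item[(ii)] With $b=\lfloor\Delta k/(\Delta+1)\rfloor$, we have $\sigma(H,n)\le\max\{k^2,\ b(2n-b)\}+24\Delta n$.
\end{enumerate}
\end{cor}

The separator theorem of Alon, Seymour and Thomas \cite{AST} gives $c(H)=O(k^{2/3})$ in every proper minor-closed class. So (i) determines $\sigma(H,n)$ asymptotically, for all $n\ge k$, for every bounded-degree tree or planar graph without isolated vertices. It does the same for unions of many disjoint copies of a fixed graph. The formula has the same two terms as the Erd\H{o}s-Gallai formula for the extremal number of a matching. By (i), disjoint copies of $K_{\Delta+1}$ attain the bound in (ii) up to $O(\Delta n)$.

Next we replace the sum by the minimum term.

\begin{thm}\label{thm:min}
Let $H$ have order $k$ and maximum degree $\Delta$, and let $n\ge k$. Every $n$-term graphic sequence with $d_n\ge\tau(H)+80\Delta^3$ is potentially $H$-graphic.
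\end{thm}

The graph $K_{\tau-1}\vee\overline K_{n-\tau+1}$ shows that minimum term $\tau-1$ is not enough. Hence the threshold is determined up to an additive constant for every bounded-degree graph, including every spanning one. For example, minimum term $n/2+O_\Delta(1)$ suffices for all spanning bipartite graphs of maximum degree $\Delta$.

Our last result is exact.

\begin{thm}\label{thm:ramsey}
Let $H_1$ and $H_2$ be graphs of orders $k_1$ and $k_2$, without isolated vertices and with maximum degree at most $\Delta$. Put
\[
N=\max\{k_1+\tau(H_2),\ k_2+\tau(H_1)\}-1.
\]
Then $N\le\rpot(H_1,H_2)\le N+40\Delta+2$. If $k_1,k_2\ge400\Delta^4$, then $\rpot(H_1,H_2)=N$.
\end{thm}

For two paths, $N$ is the classical Ramsey number found by Gerencs\'er and Gy\'arf\'as \cite{GG}. Theorem~\ref{thm:ramsey} shows that, for degree sequences, their formula extends to all large graphs of bounded degree.

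\section{Technical lemmas}\label{sec:tech}

We use two classical theorems. For a function $f$ on vertices, $f(X)$ denotes the sum of $f$ over $X$.

\begin{thm}[Tutte \cite{Tutte}]\label{thm:tutte}
Let $J$ be a graph and let $f$ assign a nonnegative integer to each vertex. For disjoint $A,B\subseteq V(J)$, put
\[
\gamma(A,B)=f(A)-f(B)+\sum_{v\in B}d_{J-A}(v),
\]
and let $q(A,B)$ count the components $C$ of $J-(A\cup B)$ for which $f(V(C))+e_J(V(C),B)$ is odd. Then $\gamma(A,B)-q(A,B)\equiv f(V(J))\pmod2$. Moreover, $J$ has a spanning subgraph with degrees $f$ if and only if $\gamma(A,B)\ge q(A,B)$ for all $A$ and $B$.
\end{thm}

\begin{thm}[Sauer and Spencer \cite{SS}]\label{thm:SS}
If $G_1$ and $G_2$ have order $m$ and $2\Delta(G_1)\Delta(G_2)<m$, then $G_1$ is isomorphic to a subgraph of the complement of $G_2$.
\end{thm}

The first lemma is a standard switching argument, which we include for completeness.

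\begin{lem}\label{lem:mono}
If $uv\preceq wz$, then $p_{uv}\ge p_{wz}$.
\end{lem}

\begin{proof}
It suffices to prove $p_{uv}\ge p_{uw}$ for distinct $u,v,w$ with $v<w$. Call two realizations equivalent if they agree on $vw$ and on all pairs disjoint from $\{v,w\}$. Within a class, the set $D$ of other vertices adjacent to exactly one of $v$ and $w$ is fixed, as is the set adjacent to both. The members of the class correspond to all choices of $N(v)\cap D$ among the subsets of $D$ of one fixed size. This size is at least $|D|/2$, because $d_v\ge d_w$. So in each class $uv$ is an edge at least as often as $uw$.
\end{proof}

\begin{lem}\label{lem:basic}
The following hold for every $n$-term graphic sequence $\pi$ and every $L>0$.
\begin{enumerate}
\item[(i)] $T_L(\pi)$ is shifted.
\item[(ii)] The sum of $p_{uv}$ over the pairs that are not $L$-deep is less than $(L+1)n$.
\item[(iii)] If $u<v$, $v+m\le n$ and $p_{u+m,v+m}\ge\frac12$, then $uv$ is $\frac{m-1}2$-deep.
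\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $uv$ be $L$-deep, and let $v'<v$ with $v'\ne u$. Clearly $\rho(u,v')\ge\rho(u,v)$. For $w>u$ outside $\{v,v'\}$, Lemma~\ref{lem:mono} gives $p_{v'w}\ge p_{vw}$. The only other possible term of $\rho(v,u)$ is $p_{vv'}$. If it occurs, then $v>v'>u$, and it also occurs in $\rho(v',u)$. Hence $\rho(v',u)\ge\rho(v,u)$, and $uv'$ is $L$-deep.

(ii) For fixed $u$, the vertices $v$ with $\rho(u,v)<L$ form a final segment of $[n]\setminus\{u\}$. If $v_0$ is its first element, then the sum of $p_{uv}$ over the segment is $p_{uv_0}+\rho(u,v_0)<L+1$. Now sum over $u$.

(iii) By Lemma~\ref{lem:mono}, $p_{uw}\ge\frac12$ for $v<w\le v+m$, and $p_{vw}\ge\frac12$ for $u<w\le u+m$ with $w\ne v$.
\end{proof}

The last few vertices of a sequence are isolated in its envelope, so spanning subgraphs need a further tool. It uses the edge exchanges familiar from the Havel-Hakimi theorem, together with a three-edge exchange like those in \cite{EFMW,EFMW2}.

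\begin{lem}\label{lem:exchange}
Let $G$ be a realization of $\pi$, and let $F\subseteq G$ have maximum degree at most $D$, where $D\ge1$. Let $ij$ be a nonedge of $G$ with $d_i\ge j+D^2+3D$. Suppose that $j$ has a neighbor $y'$ in $G$ that is larger than every neighbor of $j$ in $F$. Then some realization of $\pi$ contains $F+ij$.
\end{lem}

\begin{proof}
Neighborhoods are taken in $G$, and an edge of $G$ is \textit{free} if it is not in $F$. Note that $jy'$ is free. Let $X$ be the set of vertices $x>j$ for which $ix$ is a free edge, so that $|X|\ge D(D+2)$. If $jw$ is free for some $x\in X$ and $w\in N(j)\setminus N[x]$, then we exchange $ix$ and $jw$ for $ij$ and $xw$, and are done.

Assume otherwise. Then $y'$ is adjacent to every vertex of $X\setminus\{y'\}$. For each $x\in X$ we have $d_j\ge d_x$ and $i\in N(x)\setminus N[j]$, so $N(j)\setminus N[x]$ is nonempty. By assumption it consists of $F$-neighbors of $j$. Hence there is an $F$-neighbor $y$ of $j$ for which $X_y=\{x\in X:y\notin N[x]\}$ has at least $D+2$ elements.

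Now $X_y\setminus\{y'\}\subseteq N(y')\setminus N[y]$, and $d_y\ge d_{y'}$ because $y<y'$. Thus $|N(y)\setminus N[y']|\ge D+1$, and we may pick $z$ in this set with $yz$ free. Pick also $x\in X_y\setminus\{y'\}$. Exchange the free edges $ix$, $yz$ and $y'j$ for the nonedges $xy$, $zy'$ and $ji$. These six pairs are distinct, since $y\notin\{i,j,x,z,y'\}$, $y'\notin\{i,j\}$ and $x\ne j$. The result is a realization containing $F+ij$.
\end{proof}

Our final lemma bounds $\theta(H,n)$.

\begin{lem}\label{lem:theta}
Let $H$ have order $k$ and a nonempty independent set $\{v_1,\ldots,v_a\}$, and put $b=k-a$. Suppose that $c\ge0$ and $|N(\{v_1,\ldots,v_i\})|\le bi/a+c$ for all $i\in[a]$. Then, for $n\ge k$,
\[
2\theta(H,n)\le\max\{k^2,\ b(2n-b)\}+2cn.
\]
\end{lem}

\begin{proof}
Let $T$ be an $H$-free shifted graph on $[n]$. Place $v_i$ at $k+1-i$, and place the other vertices of $H$ on $[b]$ so that each set $N(\{v_1,\ldots,v_i\})$ is an initial segment. Some edge of $H$ is then missing from $T$. If that edge lies inside $[b]$, then $\{b,b+1\}$ is missing too. In either case $T$ misses a pair $\{s,k+1-i\}$ with $i\in[a]$ and $s\le\min\{b,\ bi/a+c\}$.

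Since $T$ is shifted, each of its last $n-k+i$ vertices has fewer than $s$ smaller neighbors. Therefore
\[
2|E(T)|\le(k-i)^2+\frac{2bi}{a}(n-k+i)+2cn.
\]
The right side is convex in $i$. It equals $k^2+2cn$ at $i=0$ and $b(2n-b)+2cn$ at $i=a$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

{\bf Proof Sketch:} The substance of Theorem~\ref{thm:env} is part (i). We regard the numbers $p_{uv}$ as a fractional realization of $\pi$, and we raise the weight of every prescribed edge $uv$ to $1$ by many small edge exchanges. The weight is taken from pairs $uw$ and $vz$, with $w$ shortly after $v$ and $z$ shortly after $u$, and is also added to $wz$. Depth provides enough weight to take. Monotonicity ensures that $wz$ has room to receive it, even when all the exchanges are made at once. Each of the other pairs retains a fixed share of both its weight and its unused capacity, and this margin rules out the parity obstructions in Tutte's theorem.

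\begin{proof}[Proof of Theorem~\ref{thm:env}]
Put $L=10\Delta$. By Lemma~\ref{lem:basic}, $T$ is shifted, and a random realization has on average fewer than $(L+1)n\le11\Delta n$ edges outside $T$. This proves (ii).

For (i), let $H\subseteq T$ have vertex set $[n]$ and maximum degree at most $\Delta$, and let $J$ be the complement of $H$.

\begin{claim}\label{cl:frac}
There are weights $x_e\in[0,1]$ on the pairs of $[n]$ such that the weights at each vertex $u$ sum to $d_u$, every edge of $H$ has weight $1$, and every $e\in E(J)$ satisfies
\begin{equation}\label{eq:margin}
x_e\ge\tfrac23p_e,\qquad\tfrac56(1-p_e)\le1-x_e\le\tfrac43(1-p_e).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:frac}]
For each ordered edge $(u,v)$ of $H$, let $W(u,v)$ be the shortest initial segment of $\{w>v:w\ne u\}$ on which the numbers $p_{uw}$ sum to at least $L$. It exists because $uv$ is $L$-deep, and the sum is less than $L+1\le11\Delta$.

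Call $(w,z)\in W(u,v)\times W(v,u)$ \textit{admissible for $(u,v)$} if $w\ne z$ and none of $uw$, $vz$, $wz$ is an edge of $H$. In that case $u,v,w,z$ are distinct. Let $Z_{uv}$ be the sum of $p_{uw}p_{vz}$ over the admissible pairs. At most $\Delta$ choices of $w$ are adjacent to $u$ in $H$. For any other $w$, at most $(\Delta-1)+\Delta+1$ choices of $z$ are excluded. Hence
\[
Z_{uv}\ge(L-\Delta)(L-2\Delta)=72\Delta^2.
\]

Start with the weights $p_e$. For each edge $uv$ of $H$ and each admissible $(w,z)$, add
\[
(1-p_{uv})\,p_{uw}\,p_{vz}/Z_{uv}
\]
to the weights of $uv$ and $wz$, and subtract it from those of $uw$ and $vz$. Each edge of $H$ is treated once; the rule does not depend on which end is called $u$. Let $x_e$ be the resulting weights. The sum at each vertex is unchanged, and every edge of $H$ now has weight $1$.

We first bound the loss at a pair $e\in E(J)$. It loses weight only when $e=uw$ and $w\in W(u,v)$ for an ordered edge $(u,v)$ of $H$. There are at most $2\Delta$ such ordered edges. For each of them $1-p_{uv}\le1-p_e$, by Lemma~\ref{lem:mono}. Summing over $z$, we find that the total loss is at most
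\[
2\Delta\cdot\frac{11\Delta}{72\Delta^2}\,p_e(1-p_e)\le\frac13p_e(1-p_e).
\]

Next we bound the gain at $e=wz$. Let $P$ be the set of ordered edges $(u,v)$ for which $(w,z)$ is admissible, and assume that $P\ne\emptyset$. For these edges $uv\preceq wz$, so the gain is at most
\[
\frac{1-p_e}{72\Delta^2}\sum_{(u,v)\in P}p_{vz}.
\]
Choose $(u_0,v_0)\in P$ with $v_0$ least. Since $w\in W(u_0,v_0)$, the numbers $p_{u_0y}$ with $v_0<y<w$ and $y\ne u_0$ sum to less than $L$. Since $z>u_0$, we have $p_{zy}\le p_{u_0y}$ for every such $y$ other than $z$. Every second coordinate $v$ in $P$ satisfies $v_0\le v<w$ and $v\ne z$. Allowing separately for $v=v_0$ and $v=u_0$, we see that the sum of $p_{vz}$ over the distinct second coordinates is at most $L+2\le12\Delta$. Each of them occurs at most $\Delta$ times in $P$, so the gain is at most $\frac16(1-p_e)$.

The two bounds give \eqref{eq:margin}, and in particular $0\le x_e\le1$.
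\end{proof}

Let $f(v)=d_v-d_H(v)$. By Claim~\ref{cl:frac}, $f(v)$ is the sum of $x_e$ over the edges of $J$ at $v$, so it is nonnegative. Also $f([n])$ is even. Adding $H$ to the subgraph provided by the next claim gives the required realization.

\begin{claim}\label{cl:int}
$J$ has a spanning subgraph with degrees $f$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:int}]
Suppose not. By Theorem~\ref{thm:tutte}, there are disjoint sets $A$ and $B$ for which $\gamma=\gamma(A,B)$ and $q=q(A,B)$ satisfy $\gamma\le q-2$. Choose them so that $U=[n]\setminus(A\cup B)$ is as small as possible.

For sets $X$ and $Y$, let $x(X,Y)$ and $\bar x(X,Y)$ be the sums of $x_{uv}$ and of $1-x_{uv}$, respectively, over the ordered pairs $(u,v)\in X\times Y$ with $uv\in E(J)$. Expressing $f$ in terms of $x$ gives
\begin{equation}\label{eq:gamma}
\gamma=x(A,A\cup U)+\bar x(B,B\cup U)\ge0.
\end{equation}
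Thus $q\ge2$. Vertices in different components of $J[U]$ are adjacent in $H$. It follows that $|U|\le2\Delta$ and $q\le\Delta+1$, and hence $\gamma<\Delta$. Fix $u$ and $v$ in different components of $J[U]$.

Moving $u$ to $B$ adds $d_{J-A}(u)-f(u)$ to $\gamma$ and lowers $q$ by at most $1$. By the minimality of $U$, the new pair satisfies Tutte's inequality, so
\[
1\le d_{J-A}(u)-f(u)=\bar x(\{u\},B\cup U)-x(\{u\},A).
\]
Let $Y$ be the set of $J$-neighbors of $u$ in $B\cup U$. By \eqref{eq:margin},
\begin{equation}\label{eq:holes}
\sum_{w\in Y}(1-p_{uw})\ge\tfrac34.
\end{equation}

Since $uv\in E(H)$, we have $\rho(v,u)\ge10\Delta$. The $H$-neighbors of $v$ contribute at most $\Delta$ to this sum, and $U$ contributes at most $2\Delta$. By \eqref{eq:margin} and \eqref{eq:gamma}, the $J$-neighbors of $v$ in $A$ contribute at most $\frac32\gamma<2\Delta$. Therefore at least $5\Delta$ vertices $s\in B$ satisfy $s>u$.

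For each $w\in Y$, at least $5\Delta-\Delta-1\ge3\Delta$ of these vertices $s$ are $J$-neighbors of $w$. For each of them, \eqref{eq:margin} and Lemma~\ref{lem:mono} give $1-x_{sw}\ge\frac56(1-p_{uw})$. By \eqref{eq:gamma} and \eqref{eq:holes},
\[
\gamma\ge\bar x(B,Y)\ge3\Delta\cdot\tfrac56\cdot\tfrac34>\Delta,
\]
a contradiction.
\end{proof}

This completes the proof of Theorem~\ref{thm:env}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
The lower bound holds because a threshold graph is the only realization of its degree sequence.

Let $\pi$ be an $n$-term graphic sequence that is not potentially $H$-graphic. By Theorem~\ref{thm:env}, the threshold graph $T=T_{10\Delta}(\pi)$ is $H$-free, and some realization $G$ has fewer than $11\Delta n$ edges outside $T$. Hence $\sigma(\pi)<2\theta(H,n)+22\Delta n$, which gives the upper bound.

If in addition $\sigma(\pi)\ge\sigma(H,n)-s$, then $|E(G)|\ge|E(T)|-s/2$. So $T$ has at most $s/2+11\Delta n$ edges outside $G$, and the two graphs differ in at most $s/2+22\Delta n$ pairs. The degrees of $T$ are nonincreasing, since $T$ is shifted, so its degree sequence is within distance $s+44\Delta n$ of $\pi$.
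\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:explicit}]
(i) The lower bound follows from \eqref{eq:lower}. For the upper bound, let $c=c(H)$, and choose $X$ with $|X|\le c$ so that $H-X$ is nonempty and has components of order at most $c$. Let $I$ be a maximum independent set of $H-X$, and put $a=|I|$ and $b=k-a$. Then $\tau\le b\le\tau+c$.

Every component $C$ of $H-X$ meets $I$. List the components in nondecreasing order of $|V(C)\setminus I|/|V(C)\cap I|$, and list $I$ component by component. Consider the first $i$ vertices of $I$. They have at most $bi/a$ neighbors in the components that have been completely listed, at most $c$ in a partly listed component, and at most $c$ in $X$. Lemma~\ref{lem:theta} now gives
\[
2\theta(H,n)\le\max\{k^2,\ b(2n-b)\}+4cn\le\max\{k^2,\ \tau(2n-\tau)\}+6cn,
\]
and Theorem~\ref{thm:sum} applies.

(ii) Take an independent set of size $a=\lceil k/(\Delta+1)\rceil=k-b$. Since $b\ge(a-1)\Delta$, any $i$ of its vertices have at most $\Delta i\le bi/a+\Delta$ neighbors. Apply Lemma~\ref{lem:theta} and Theorem~\ref{thm:sum}.
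\end{proof}

Suppose that $H$ has order $k\le n$ and that a minimum vertex cover is placed on $[\tau]$, with the other vertices on $[k]\setminus[\tau]$. Every edge $e$ of $H$ then satisfies $e\preceq\{\tau,k\}$. By Theorem~\ref{thm:env},
\begin{equation}\label{eq:corner}
\text{if $\{\tau,k\}$ is $10\Delta(H)$-deep, then $\pi$ is potentially $H$-graphic.}
\end{equation}
The remaining two theorems need a version of \eqref{eq:corner} in which the last few vertices used may lie outside the envelope.

\begin{lem}\label{lem:span}
Let $H$ have order $k\le n$, maximum degree at most $\Delta$, and vertex cover number $\tau$. Let $r$ be a positive integer with $\alpha(H)\ge2r\Delta^2$. If the pair $\{\tau,k-r\}$ is $20\Delta$-deep for $\pi$ and $d_k\ge r\Delta+10\Delta^2$, then $\pi$ is potentially $H$-graphic.
\end{lem}

\begin{proof}
Let $I$ be a maximum independent set of $H$. Each vertex shares a neighbor with at most $\Delta^2-1$ others, so we can greedily choose a set $R\subseteq I$ of $r$ vertices with pairwise disjoint neighborhoods. Let $R'$ consist of the vertices of $I\setminus R$ that have a neighbor in $N(R)$, and let $S=I\setminus(R\cup R')$. Then $|R\cup R'|\le r\Delta^2$, so $|S|\ge r\Delta\ge|N(R)|$.

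Identify $V(H)$ with $[k]$ by listing, in order, $N(R)$, the rest of $V(H)\setminus I$, then $R'$, then $S$, and finally $R$. Choose distinct vertices $y_j\in S$ for $j\in N(R)$. Let $H^+$ be obtained from $H-R$ by adding the \textit{spare} edges $jy_j$, none of which is an edge of $H$. The graph $H^+$ has maximum degree at most $2\Delta$, and each of its edges $e$ satisfies $e\preceq\{\tau,k-r\}$. By Theorem~\ref{thm:env}, some realization contains $H^+$.

We now treat the vertices $j\in N(R)$ one at a time. Let $i$ be the unique neighbor of $j$ in $R$. Let $F$ consist of $H-R$, the edges to $R$ secured at earlier steps, and the spare edges of the vertices to be treated after $j$. The current realization contains $F+jy_j$, and $\Delta(F)\le2\Delta$. The $F$-neighbors of $j$ lie in $(V(H)\setminus I)\cup R'$, so they are smaller than $y_j$. Also, with $D=2\Delta$,
\[
d_i\ge d_k\ge r\Delta+10\Delta^2\ge j+D^2+3D.
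\]
So either $ij$ is already an edge, or Lemma~\ref{lem:exchange} gives a realization containing $F+ij$. After the last step, the realization contains $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
We may assume that $H$ has no isolated vertices, since deleting them changes neither $\tau=\tau(H)$ nor $\Delta$. Write $\alpha=\alpha(H)$ and $M=80\Delta^3$.

Every vertex $i>\tau$ satisfies $\rho(i,\tau)\ge d_i-\tau\ge M$. This sum has fewer than $n-\tau$ terms, each at most $p_{i\tau}$, so $p_{i\tau}\ge M/(n-\tau)$. Consequently, for $0\le r<\alpha$,
\begin{equation}\label{eq:tail}
\rho(k-r,\tau)\ge M\qquad\text{and}\qquad\rho(\tau,k-r)\ge M\,\frac{n-k+r}{n-k+\alpha}.
\end{equation}

Suppose first that $\alpha<2\Delta^2$. Then $n-k+\alpha=n-\tau>M\ge2\alpha$. Taking $r=0$ in \eqref{eq:tail} shows that $\{\tau,k\}$ is $(M/2)$-deep, and \eqref{eq:corner} applies.

Otherwise let $r=\lfloor\alpha/(2\Delta^2)\rfloor\ge\alpha/(4\Delta^2)$. The fraction in \eqref{eq:tail} is at least $r/\alpha$, so $\{\tau,k-r\}$ is $20\Delta$-deep. Since $r\Delta\le\alpha/\Delta\le\tau$, we also have $d_k\ge r\Delta+10\Delta^2$. Lemma~\ref{lem:span} completes the proof.
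\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ramsey}]
Write $\tau_i=\tau(H_i)$ and $\alpha_i=\alpha(H_i)$. By symmetry, the lower bound need only be proved when $N=k_1+\tau_2-1$. The threshold graph $K_{k_1-1}\cup\overline K_{\tau_2-1}$ has $N-1$ vertices and no copy of $H_1$. Its complement has a vertex cover of size $\tau_2-1$, and so has no copy of $H_2$. The same is true of all its induced subgraphs, so $\rpot(H_1,H_2)\ge N$.

Now let $\pi$ be a graphic sequence of length $n\ge N$. Put $u^*=n+1-u$. The edge probabilities of $\overline\pi$ are $\overline p_{uv}=1-p_{u^*v^*}$, and
\begin{equation}\label{eq:reflect}
k_2^*\ge\tau_1+(n-N),\qquad\tau_2^*\ge k_1+(n-N).
\end{equation}

For the general upper bound, let $m=20\Delta+1$ and $n=N+2m$. By \eqref{eq:reflect} and Lemma~\ref{lem:mono},
\[
p_{\tau_1+m,\,k_1+m}+\overline p_{\tau_2+m,\,k_2+m}\ge1.
\]
By symmetry we may assume that the first term is at least $\frac12$. Then $\{\tau_1,k_1\}$ is $10\Delta$-deep by Lemma~\ref{lem:basic}(iii), and $\pi$ is potentially $H_1$-graphic by \eqref{eq:corner}.

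For the exact result, suppose that $k_1,k_2\ge400\Delta^4$. Then $\alpha_1,\alpha_2,\tau_1,\tau_2$ are all at least $200\Delta^3$. Let $n=N$, and this time let $m=40\Delta+1$. Now \eqref{eq:reflect} and Lemma~\ref{lem:mono} give
\[
p_{\tau_1+m,\,k_1-m}+\overline p_{\tau_2+m,\,k_2-m}\ge1,
\]
and we may again assume that the first term is at least $\frac12$. With $r=2m\le82\Delta$, Lemma~\ref{lem:basic}(iii) shows that $\{\tau_1,k_1-r\}$ is $20\Delta$-deep. Also $\alpha_1\ge2r\Delta^2$. If $d_{k_1}\ge92\Delta^2$, then $\pi$ is potentially $H_1$-graphic by Lemma~\ref{lem:span}.

Assume then that $d_{k_1}<92\Delta^2$. Let $G$ be any realization of $\pi$, and let $Q$ be the set of its last $\tau_2$ vertices. Since $n-k_1+1\ge\tau_2$, every vertex of $Q$ has degree less than $92\Delta^2$. Let $C$ be a minimum vertex cover of $H_2$. Since $184\Delta^3<\tau_2$, Theorem~\ref{thm:SS} embeds $H_2[C]$ in the complement of $G[Q]$.

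We embed the other vertices of $H_2$ one at a time. All neighbors of such a vertex lie in $C$, and their images have at most $92\Delta^3$ neighbors in $G$ altogether. At every step there are at least $n-k_2+1\ge\tau_1>92\Delta^3$ unused vertices, so a suitable image exists. Thus the complement of $G$ contains $H_2$, and $\overline\pi$ is potentially $H_2$-graphic.
\end{proof}

\section{Expanders and dense graphs}\label{sec:limits}

The parameter $\theta(H,n)$ in Theorem~\ref{thm:sum} cannot always be replaced by the two-term formula of Corollary~\ref{cor:explicit}(i), even for bounded degree. Fix a small $\epsilon>0$, and let $H$ be a regular bipartite expander in which every independent set of $i=\lceil\epsilon k\rceil$ vertices has more than $s=\lfloor(\frac12-\epsilon)k\rfloor$ neighbors. Random regular bipartite graphs of large constant degree have this property. The threshold graph $K_s\vee(K_{k-s-i}\cup\overline K_{n-k+i})$ is $H$-free. For $n=2k$ its degree sum is $(2-O(\epsilon))k^2$, whereas the formula gives $\frac74k^2$. So when $n$ is comparable to $k$, the potential function detects expansion.

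Theorem~\ref{thm:sum} need not be asymptotically sharp when $\Delta(H)$ is comparable to $\tau(H)$, and it does not contain Theorem~\ref{thm:FLMW}. Nearly regular sequences then compete with threshold sequences, as the star shows. In particular, we do not determine $\sigma(H,n)$ asymptotically when $H$ has maximum degree linear in $k$ and $n=O(k)$. It would be interesting to know which family of sequences replaces the threshold sequences in that range.

\end{document}
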